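# Mechanism Design for Collaborative Bandits with Unverifiable Exploration

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study $m$ strategic agents who play the same bandit for $T$ rounds. The bandit has a safe arm and a Gaussian risky arm whose mean is drawn from an arbitrary known prior. Sharing observations reduces each agent's regret from about $\sqrt T$ to about $\sqrt{T/m}$, and this gain can be sustained without payments when actions and rewards are verifiable. Barnea, Schlisselberg and Mansour left open what happens when they are not. We show that the optimal equilibrium regret, in the worst case over priors, is $\tilde\Theta(1+\sqrt T\,m^{-3/8})$. Our mechanism cross-checks an agent's forecasts against the findings of other agents and corrupts the advice she receives accordingly. It attains this rate for every agent at an exact Nash equilibrium. We also prove that no equilibrium of any mechanism without payments attains a better rate.

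## 1 Introduction

Many organizations face the same question at the same time: is a new option better than the standard one? Hospitals try a new treatment, firms test a new supplier, and software agents try a new tool. Each trial risks a loss for whoever runs it, but its outcome is useful to everyone. By sharing outcomes, $m$ agents can learn $m$ times faster.

However, unconditional sharing invites free-riding, since each agent prefers that the others experiment [2]. A natural remedy is to share only with agents who do their part. Barnea et al. [1] show that this recovers the regret of full cooperation, provided that actions and rewards can be verified. Without verification, an agent can play safe, report invented outcomes, and keep her access. Such fraud is hardest to detect when the two options are close, which is when collaboration matters most. Barnea et al. [1, §5] list the removal of verifiability as an open problem, along with impossibility results for mechanisms that only control information.

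We settle this problem, up to logarithmic factors, for the safe/risky Gaussian bandit of strategic experimentation, with an arbitrary prior.

**Contributions:** *(i)* In §2, we formalize collaborative exploration with hidden actions and rewards. *(ii)* In §3, we design a mechanism with an exact Nash equilibrium in which every agent has regret $\tilde O(1+\sqrt T m^{-3/8})$. *(iii)* In §4, we prove a matching lower bound for all mechanisms and all equilibria. It rules out the cooperative rate for any fixed number of arms greater than one.

### 1.1 Summary of main results

*Formalism:* Agents choose arms and observe rewards in private. They exchange messages with a mediator, who can neither pay them nor observe the bandit. An agent may use any adaptive rule for acting and reporting, and her penalty is her Bayesian regret.

*Mechanism and theoretical result:* We build on the cross-check and corrupt principle, which Chen, Zhu and Kandasamy [5] introduced for one-shot mean estimation. An agent bets on what other agents will find, and her bet determines how their findings are garbled before she sees them. In a bandit, such checks can pay for only a small amount of exploration. We use that amount to create an exponentially rare event on which the risky arm looks good to the mediator. We then repeatedly double the probability of exploring.

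***Theorems 1 and 2 (informal):*** *The best equilibrium regret is $\tilde\Theta(1+\sqrt T m^{-3/8})$. Thus $m$ unmonitored agents are worth $m^{3/4}$ cooperative ones.*

*Proof techniques:* The main difficulty in the upper bound is that best responses solve optimal control problems with no closed form. We arrange that the mediator uses only a prescribed initial segment of each agent's rewards. Exchange arguments then show that a best response always produces this segment. For the lower bound, we show that the possibility of fabrication forces an exponential tail on the amount each agent explores.

### 1.2 Related Work

The closest work is [1], which obtains regret $\tilde O(\sqrt{KT/m}+K)$ with $K$ arms and verifiable observations. Strategic experimentation goes back to Bolton and Harris [2], and Hörner et al. [11] construct efficient equilibria under public monitoring. Heidhues et al. [10] and Renault et al. [16] allow private payoffs but keep actions public. Bonatti and Hörner [3] hide effort but keep successes public. When both actions and rewards are hidden, we know of no earlier worst-case guarantee below the single-agent rate, and no lower bound above the cooperative rate.

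Comparing reports with those of peers is the basis of peer prediction [15]. Chen et al. [5] replace payments by corruption of the shared data, and Clinton et al. [6, 7] treat unequal costs and general distributions. In these works data are collected once. Our agents can postpone sampling and can test the advice they receive.

We also borrow three tools. One of our checks is a market scoring rule in the sense of Hanson [8]. The other has a kink at the prior, like the optimal scoring rules of Hartline et al. [9]; see [13] for dynamic versions. Finally, hiding exploration among good recommendations, and letting it grow geometrically, comes from incentivized exploration [12, 14, 4, 17], where agents are short-lived and the principal sees their outcomes.

## 2 Problem Setup

There are $m$ agents and $T\ge2$ rounds. A mean $\theta$ is drawn once from a public prior $\pi$ on $[-1,1]$. In each round, each agent either plays safe and receives $0$, or *pulls* the risky arm and receives an independent $\mathcal N(\theta,1)$ reward. Only she observes her action and reward. We write $\theta_\pm=\max\{\pm\theta,0\}$, and $\mathbb P_\theta$ for probability given $\theta$.

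**Mechanism:** A mechanism $M$ is a published, possibly randomized protocol for a mediator. Between rounds, the mediator receives private reports and sends private messages. It observes nothing else and makes no payments. Direct communication among agents is the special case in which it forwards messages.

**Agents' strategy space:** A strategy is any measurable, possibly randomized rule for choosing actions and reports from past rewards and messages.

**Agent penalty:** Let $n_{i,t}$ be the number of pulls by agent $i$ in the first $t$ rounds. Under a strategy profile $s$, her penalty is her regret
$$p_i(M,s)=\mathbb E[\,T\theta_+-\theta\, n_{i,T}\,].$$

**Desiderata:** The designer recommends a profile $s^\star$, with three goals.

1. *Nash incentive compatibility (NIC):* $p_i(M,s^\star)\le p_i(M,(s_i,s^\star_{-i}))$ for all $i$ and $s_i$.
2. *Individual rationality (IR):* no agent has larger regret than she could achieve alone.
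3. *Efficiency:* $\max_i p_i(M,s^\star)$ is small for every prior.

**An agent working on her own:** Let $\lambda=\log^2T$. The policy $\mathrm{Test}(x)$ pulls until, for some $k$, the first $k$ rewards sum to less than $kx-\sqrt{\lambda k}$. It then plays safe forever. By Lemma 7, $\mathrm{Test}(0)$ has regret $O(\sqrt{\lambda T})$. Non-strategic agents can run such a test on their pooled rewards and obtain $\tilde O(1+\sqrt{T/m})$.

## 3 Method and Results

Let $r=\sqrt T m^{-3/8}$. Let $u,\delta,\Delta$ be the smallest powers of two that are at least
$$\frac1{\lambda r},\qquad \frac{\lambda^2}{r\sqrt m},\qquad \frac{\lambda^4r}{T},$$
respectively. Set
$$R=T\Delta,\quad j=\lceil r^2\rceil,\quad j'=\lceil\lambda j\rceil,\quad t_0=j+j',\quad q=\Big\lfloor \frac m\lambda\Big\rfloor,\quad \tau=\Big\lceil\frac{\lambda^3}{m\Delta^2}\Big\rceil,\quad D=\log_2\frac\delta\Delta .$$
Write $v(x)=\int_{(0,x]}\theta\,d\pi$. We describe the mechanism when $T$ is large and
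$$\lambda^{24}\le m\le T^{4/3},\qquad v(u/2)\ge\lambda^4\Delta. \tag{1}$$
The other cases are easy (§A.1). We are in the *long case* if $v(\delta/2)\ge100\Delta$, and in the *short case* otherwise. Put $h_0=\delta$ in the long case and $h_0=\delta/32$ in the short case.

*Regular histories:* An agent's history $H$ is her sequence of risky rewards. If it has length $n$ and sum $S$, let $L_H(\theta)=e^{\theta S-n\theta^2/2}$. We call $H$ *regular* if every run of $k$ consecutive entries has absolute sum at most $3\sqrt{k\log T}$. For the agents called scouts below, we also require $\int L_{H'}d\pi\le10$ for every prefix $H'$ of $H$.

*Pooling:* To pool $k$ agents with quota $n$, the mediator asks for their histories. It cuts each one after $n$ entries or after the entry that first makes it irregular, whichever comes first. It concatenates the results in a fixed order. The estimate is the average of the first $N=\lceil kn/4\rceil$ entries, and pooling *fails* if there are fewer.

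*Roles:* There are two disjoint *labs*. Each has $q$ *scouts* and $q$ *traders*. For each level $h\in\{\delta/2,\delta/4,\dots,\Delta\}$, each lab also has an odd and an even group of *relays*. Such a group consists of $h/\Delta$ squads of $\lfloor q\Delta/h\rfloor$ agents. All remaining agents are treated as relays of the first lab who are never called.

**Algorithm 1** (run by each lab with independent coins)

1. **Scouting** (rounds $1,\dots,t_0$). Pool the scouts with quota $j$ to get an estimate $Z$.
   - If pooling fails or $|Z|\ge u$, the *verdict* is FAR.
   - If $h_0\le|Z|<u$, the verdict is $\mathrm{sign}(Z)h$, where $h$ is the largest power of two not exceeding $|Z|$.
   - If $|Z|<h_0$, the verdict is $0$ in the short case. In the long case the lab is *open*.

   Announce the outcome to the lab's traders and relays. Only an open lab runs steps 2 and 3.

2. **Seeding** (the next $Bj$ rounds). Draw $K\in\{1,\dots,B\}$ with probabilities $b_k=2^{B-k}/(2^B-1)$, and run $K$ blocks of $j$ rounds. After each block, every trader submits a *quote* and then learns whether another block follows. A *seed* occurs if $K=B$ and pooling the traders with quota $Bj$ gives an estimate in $[2\delta,4\delta]$.

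3. **Amplification** (the next $\Lambda D\tau$ rounds). There are $\Lambda$ slots. Slot $k$ uses the groups with the parity of $k$ and has a window of $\tau$ rounds for each level, in decreasing order. To *call* a relay is to tell her, when her window begins, to pull throughout it.
   - If a seed occurred, call all relays of slot 1. The verdict is FAR.
   - Otherwise, draw a slot $k$ with probability $\gamma_k=2^{k-1}/(2^\Lambda-1)$ and hold a *trial* in it. At each level $h$, call a uniformly random squad and pool it with quota $\tau$ to get $Z$. Stop with verdict FAR if pooling fails, and with verdict $\mathrm{sign}(Z)h$ if $|Z|\ge h$. If no level stops the trial, the verdict is $0$.
   - If the trial's verdict is positive and $k<\Lambda$, call all relays of slot $k+1$.

4. **Allocation** (by the end of round $t_1$). Scouts receive a corrupted version of the *other* lab's verdict, which depends on a bet they place after round $t_0$ (§A.5). If the lab is open, then after round $t_1$ its relays receive the other lab's verdict. Its traders receive a corrupted version that depends on their quotes (§A.4).

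In the short case $t_1=t_0$. In the long case, let $\mu(d\theta)=\mathbb P_\theta(\text{open})\pi(d\theta)$, restricted to $[-2\delta,2\delta]$ and computed for scouts who perform the duty below. Then set
$$V=\int\theta_+d\mu,\qquad B=\lceil2\lambda\delta/V\rceil,\qquad \Lambda=\lceil\lambda^4B\rceil,\qquad t_1=t_0+Bj+\Lambda D\tau .$$

*Recommended strategies:* An agent's *duty* is to report her history truthfully and, as long as it is regular, to pull in her assigned rounds. These are rounds $1,\dots,j$ for a scout, the blocks that are run for a trader, and the window of her call for a relay. The strategy $s_i^\star$ is an optimal response to the others performing their duties, with truthful histories and ties broken in favor of pulling. We will prove that it performs her own duty.

*Design choices:* The following informal calculation explains the exponent. Suppose $\theta=\pm\Delta$ and the prior is pessimistic, so information is worth about $R=T\Delta$. Faking $n$ pulls saves $n\Delta$ and is detected with advantage $\Delta\sqrt n$. One check therefore pays for about $R^2$ pulls. Checking the last block of a run of geometric length extends this to $k$ blocks with probability $2^{-k}$.

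One block from all agents moves the mediator's belief by about $\Delta R\sqrt m$. It can thus become optimistic with probability $\exp(-1/(\Delta R\sqrt m))$. On that event, a call to pull is good advice. A relay cannot tell such a call from a request to explore, so the mediator can use it to cover more exploration. Each doubling takes $1/(m\Delta^2)$ rounds. The total time $1/(m^{3/2}\Delta^3R)$ is below $T$ exactly when $R\ge\sqrt Tm^{-3/8}$.

The scouts reduce a general prior to one on which a single agent learns almost nothing. The two labs ensure that no agent can steer the exploration from which she benefits.

**Theorem 1.** *There is an absolute constant $C$ such that, for all $m$, $T\ge2$ and $\pi$, there are a mechanism $M$ and a profile $s^\star$ with the following properties. (i) $s^\star$ is a Nash equilibrium in which rewards are reported truthfully. (ii) $M$ is individually rational at $s^\star$. (iii) For every agent $i$,*
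$$p_i(M,s^\star)\le C\big(1+\sqrt T\,m^{-3/8}\big)\log^{20}T.$$

### 3.1 Proof sketch of Theorem 1

The full proof is in Appendix A. It has five parts.

**1. The game decouples.** The mediator discards all data beyond the duties, and reported rewards never affect the reporter's messages. Each agent therefore faces a fixed single-agent problem.

**2. Relays pull.** Given a call, the posterior mean of $\theta$ is positive.

**3. Traders pull.** Up to a constant, the loss from corruption is a weighted sum of the squared errors of a trader's quotes. One more pull lowers this sum by more than it costs.

**4. Scouts pull.** A bet may be too small to compensate for pulling a very bad arm. In such states we send a message after which the scout would test the arm anyway, so testing early is free. A choice between two equally costly bets pays for the remaining states.

**5. Regret is small.** Each agent has a simple strategy with small regret, and her best response does at least as well.

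## 4 A Matching Lower Bound

**Theorem 2.** *There is an absolute constant $c>0$ such that, for all $m$ and $T$, some two-point prior has the following property. For every mechanism $M$, every Nash equilibrium $s$ and every agent $i$,*
$$p_i(M,s)\ge c\big(1+\sqrt T\,m^{-3/8}\big).$$

The proof is in Appendix B. It considers an agent who behaves normally for her first $k$ pulls and then fabricates. Unless the pooled data are already favorable, this deviation is profitable whenever her number of pulls has a heavier than exponential tail. The probability of favorable data therefore starts exponentially small and grows too slowly.

Adding copies of the safe arm extends the bound to more arms. At $m=\lfloor T^{4/3}\rfloor^{3/4}\approx T$ agents, cooperative regret is polylogarithmic, whereas every equilibrium without verification has regret $\Omega(T^{1/8})$.

## 5 Conclusion

Information alone can sustain collaborative exploration even when nothing is verifiable. The gain over working alone then falls from $m^{1/2}$ to $m^{3/8}$, and this exponent is tight.

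**Future directions:** Our upper bound covers one Gaussian risky arm, and the optimal rate with several risky arms remains open. The mechanism uses the prior and a trusted mediator, and we have not optimized its logarithmic factors or its computation. Effort is enforced by bets and quotes, while truthful reporting of the rewards themselves is only weakly optimal. It would be useful to make this incentive strict.

## A Proof of Theorem 1

Asymptotic notation refers to $T\to\infty$, uniformly in $m$ and $\pi$. A quantity is *negligible* if it is $e^{-\Omega(\lambda)}$, and it remains so after multiplication by $T^{O(1)}$. "Whp" means with negligible failure probability. We use the following consequence of Pinsker's inequality: if an event $E$ is determined by $n$ rewards, then
$$|\mathbb P_\theta(E)-\mathbb P_0(E)|\le|\theta|\sqrt n/2. \tag{2}$$

### A.1 Easy cases and accuracy of verdicts

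We may assume $T$ exceeds a large constant. If $m>T^{4/3}$, we set the parameters for $\lfloor T^{4/3}\rfloor$ agents and treat the rest as relays who are never called. Then $1\le r\le2$.

If $m<\lambda^{24}$ or $v(u/2)<\lambda^4\Delta$, the mediator stays silent and each agent plays her single-agent optimum. By Lemma 7, in the first case $\mathrm{Test}(0)$ has regret $O(\sqrt{\lambda T})=O(\lambda^{10}r)$. In the second case $\mathrm{Test}(u/2)$ has regret $O(\lambda/u)+Tv(u/2)=O(\lambda^8r)$.

From now on assume (1). The definitions give
$$R\asymp\lambda^4r,\quad \Delta/\delta\asymp\lambda^2m^{-1/4}=o(1),\quad \delta=o(u),\quad u\sqrt{t_0}=o(1),\quad \delta\sqrt{\lambda T}=o(1). \tag{3}$$
There are $O(\log T)=o(\lambda)$ levels and verdicts, so there are enough agents for the roles. Every squad has at least $\lambda$ members. Let $h_*=\Delta$ in the long case and $h_*=\delta/32$ in the short case.

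**Lemma 1.** *Suppose a lab's members perform their duties. For every $\theta$, whp its verdict $z$ satisfies $\theta\in I_z$, where*
$$I_{\rm FAR}=\{|\theta|>u/2\},\qquad I_{\pm h}=\pm[h/2,3h],\qquad I_0=[-\tfrac32h_*,\tfrac32h_*].$$
*In the long case, whp the lab is open if $|\theta|\le\delta/2$, and is not open if $|\theta|>3\delta/2$.*

*Proof.* Under $\mathbb P_0$, the condition on runs fails with probability $o(1)$ by a union bound. The scouts' extra condition fails with probability at most $1/10$ by Ville's inequality. By (2), (3) and Lemma 6, pooling succeeds whp for scouts when $|\theta|\le u$, and for traders and squads when $|\theta|\le3\delta$.

The scouts have $N\ge mr^2/(8\lambda)$, so whp any estimate they produce is within $\delta/64$ of $\theta$. This gives all claims about step 1.

A squad at level $h$ has $N\ge\lambda^2/(16h^2)$, so whp its estimate is within $h/2$ of $\theta$. Hence whp level $h$ is reached only if $|\theta|\le3h$, and a stop there has the correct sign and $|\theta|\ge h/2$. Passing the last level requires $|\theta|\le3\Delta/2$. Finally, $V\le2\delta$ gives $B\ge\lambda$, so a seed has negligible probability. ∎

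In the long case, Lemma 1 gives $V\ge99\Delta$. Since $T^2=r^4m^{3/2}$, we have $\delta\tau=O(\lambda^{-3}r)$. Therefore
$$Vt_1=O\big(\delta t_0+\lambda\delta j+\lambda^5D\,\delta\tau\big)=o(R). \tag{4}$$
Also $t_0=o(T)$. So in both cases $T':=T-t_1=(1-o(1))T$.

### A.2 Algorithm 1 is Nash incentive compatible

Give each agent an infinite tape of rewards, which she reads in order when she pulls. If she performs her duty, the segment that the mediator keeps is a function of her tape alone. Her other pulls do not change it.

Fix an agent $i$ and suppose the others perform their duties. No agent hears from the other lab before her duty ends. So the other lab's verdict depends only on its own tapes and coins. The messages that $i$ receives from her own lab depend only on coins and on other agents' tapes. Indeed, a scout hears nothing from her lab, traders are not told about seeds, and a trial leads to no further calls to its participants.

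Thus $i$ faces a fixed finite-horizon decision problem in which her reported rewards play no role. Her other choices range over finite sets. Backward induction gives a strategy $s_i^\star$ that is optimal at every history, reports truthfully, and pulls whenever pulling is optimal. Lemmas 2, 3 and 5 show that $s_i^\star$ performs her duty. This proves (i).

We compare continuations by their unnormalized values. Let $\nu(d\theta)=\mathbb P_\theta(\text{messages so far})\pi(d\theta)$. The *value* of a continuation at history $H$ is
$$\int\theta\,\mathbb E_\theta[\text{number of future pulls}]\,L_H(\theta)\,d\nu .$$
A regular $H$ has $L_H\le e^{S^2/(2n)}\le T^5$. Negligible changes to $\nu$ or to future message probabilities therefore change every value negligibly. After dividing out the probabilities of the mediator's coins, all strict comparisons below have margin at least $T^{-O(1)}$. We may thus discard the negligible events of Lemma 1.

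### A.3 Relays

**Lemma 2.** *A called relay with a regular history pulls throughout her window.*

*Proof.* Her messages do not depend on her behavior, and she can ignore any observation. It therefore suffices to show that her posterior mean is positive. By (3), $L_H=1+o(1)$ on $[-2\delta,2\delta]$. Each relay is called at most once, so a call in slot $k$ already implies that she was not called earlier.

*Slots $k\ge2$.* Let $h$ be her level. She is called if the trial was in slot $k-1$ and was positive. A trial is positive whp for $\theta\in[2\Delta,2\delta]$. This event thus contributes at least $(1-o(1))\gamma_{k-1}(V-2\Delta)$ to her unnormalized mean.

She is also called if the trial is in slot $k$, reaches level $h$, and selects her squad. Whp this requires $|\theta|\le4h$, and her squad is selected with probability $\Delta/h$. This event contributes at least $-(1+o(1))4\Delta\gamma_k$. Since $\gamma_k=2\gamma_{k-1}$ and $V\ge99\Delta$, the sum is positive.

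*Slot 1.* Let $N=\lceil qBj/4\rceil$, so that $\delta^2N\asymp\lambda^3B$. By Lemma 6, the probability of a seed in an open lab is
$$\sigma(\theta)=b_B\,\mathbb E_0\big[\mathbf 1_A\,e^{\theta\Sigma-N\theta^2/2}\big].$$
Here $\Sigma$ is the sum of the $N$ pooled entries, and $A$ is the event that pooling succeeds with $\Sigma\in[2\delta N,4\delta N]$. This formula has three consequences.

- For $\theta<0$, we have $\sigma(\theta)\le\sigma(0)$.
- For $V/2\le\theta\le2\delta$, we have $\sigma(\theta)\ge\sigma(0)e^{V\delta N/2}\ge\sigma(0)e^\lambda$.
- Since $\mathbb P_{3\delta}(A)\ge1/2$, we have $\sigma(0)\ge\frac12b_Be^{-12\delta^2N}=e^{-O(\lambda^3B)}\ge\gamma_1$.

So a call in slot 1 has probability at most $2\sigma(0)$ when $\theta<0$. As $\int_{\theta\ge V/2}\theta\,d\mu\ge V/2$, her unnormalized mean is at least $\sigma(0)(e^\lambda V/4-2T^5)>0$. ∎

### A.4 Traders

**The corruption rule.** The advice is PULL if the other lab's verdict is positive, and STAY otherwise. The mediator changes PULL to STAY with probability $\alpha$, and STAY to PULL with probability $\beta$. Let $U=\int\theta_-d\mu$. If $U\le V/2$, set $\alpha=\beta=0$ and ignore the quotes.

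Suppose instead that $U>V/2$. For $\theta>0$, let $g(\theta)$ be the probability of a positive verdict. For $\theta\le0$, where this probability is negligible, let $g(\theta)=0$. Define
$$G=\int\theta g\,d\mu,\quad W=-\int\theta(1-g)\,d\mu,\quad d=\frac{\int\theta^2g\,d\mu}{G}+\frac{\int\theta^2(1-g)\,d\mu}{W},\quad \omega=\lambda^2d\sqrt j .$$
By Lemma 1, $0\le V-G\le2\Delta$. Hence $G\ge97\Delta$ and $0.95U\le W\le U$. Cauchy–Schwarz gives $d\ge U^2/W\ge U$.

Let $y_0=1$. The quote $y_k$ after block $k$ must be a multiple of $2^{-\lceil\lambda\rceil}$ in $[0,2]$ with $|y_k-y_{k-1}|\le\omega/2$. An invalid quote is replaced by $y_{k-1}$. Set
$$\alpha=\frac\Delta G\Big(1+\frac{y_K^2-y_{K-1}^2}{2\omega}\Big),\qquad \beta=\frac\Delta W\Big(1-\frac{y_K-y_{K-1}}{\omega}\Big). \tag{5}$$
These are probabilities, and they satisfy $\alpha G\le2\Delta$ and $\beta U\le2\Delta$.

**Lemma 3.** *Under $s_i^\star$, a trader with a regular history pulls in every round of every block that is run.*

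*Proof.* If $U\le V/2$, her posterior mean is positive, and we argue as in Lemma 2. Assume $U>V/2$.

**Step 1 (the quantity she quotes).** Define
$$F_+(H)=\frac1G\int\theta gL_H\,d\mu,\qquad F_-(H)=-\frac1W\int\theta(1-g)L_H\,d\mu,\qquad x(H)=\frac{F_-(H)}{F_+(H)}.$$
These depend only on $(n,S)$, and $x(\emptyset)=1$. On the region $\Omega=\{0\le n\le T,\ |S|\le3\sqrt{\lambda T}\}$, we have $L_H=1+o(1)$ on the support of $\mu$. Differentiating under the integrals gives, on $\Omega$,
$$F_\pm=1+o(1),\qquad \partial_Sx=-(1+o(1))d,\qquad |\partial_nx|=O(\delta d). \tag{6}$$

Fix a regular history $H$ during block $\ell$ or at its end. Assume inductively that $y_{\ell-1}$ is within $\omega/8$ of the value of $x$ when that quote was made. This holds for $\ell=1$, using the empty history. For a given continuation and $k\ge\ell$, let $x_k$ and $y_k$ be the value of $x$ and her quote after block $k$, should that block be run.

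For $|\theta|\le2\delta$, whp every run of $k$ future rewards has absolute sum at most $\sqrt{\lambda k}$. On this event her history stays in $\Omega$. Between consecutive quotes she then sees at most $t_0+j$ rewards, whose sum is $O(\lambda\sqrt j)$. By (6), $x$ moves by $o(\omega)$ between quotes. Hence *honest quoting*, which picks the valid quote nearest to $x_k$, tracks $x_k$ up to negligible rounding whp.

**Step 2 (obedience).** On $\Omega$, her unnormalized mean after PULL is at least
$$(1-o(1))(G-2\Delta)-(1+o(1))2\Delta>0.$$
After STAY it is at most
$$(1+o(1))4\Delta-(1-o(1))(U-2\Delta)<0.$$
So obeying the advice in all of the last $T'$ rounds is optimal up to a negligible amount, whatever she did before.

**Step 3 (corruption is a quadratic score).** Let $\xi$ list one potential reward for each remaining round. Let $Q$ be the law in which $\theta$ has distribution proportional to $\theta gL_H\,d\mu$, and the entries of $\xi$ are i.i.d. $\mathcal N(\theta,1)$. Put $X=x(H,\xi)$.

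The density of $\xi$ under $Q$ with respect to $\mathbb P_0$ is $F_+(H,\xi)/F_+(H)$. Both $F_+$ and $F_-$ are $\mathbb P_0$-martingales as rewards are revealed. Thus $x_k$ is the conditional $Q$-expectation of $X$ given her observations. Moreover $|x|\le2e^{4\delta|S|+2\delta^2n}$, so $\mathbb E_QX^4=O(1)$. By Step 1 and Cauchy–Schwarz, honest quoting makes $\mathbb E_Q(x_k-y_k)^2$ negligible.

Let $\tilde b_k=\mathbb P(K=k\mid K\ge\ell)$, with $\tilde b_{B+1}=0$. Let $\alpha_k,\beta_k$ be the values of (5) when $K=k$. Under obedience, the value of the last $T'$ rounds is
$$T'F_+(H)\Big(G-\sum_{k\ge\ell}\tilde b_k\,\mathbb E_Q[\alpha_kG+\beta_kWX]\Big).$$
By (5),
$$\alpha_kG+\beta_kWX=\Delta\Big(1+X+\frac{(X-y_k)^2-(X-y_{k-1})^2}{2\omega}\Big).$$
After summation by parts, this value equals a term that does not depend on the continuation, minus
$$\frac{T'\Delta F_+(H)}{2\omega}\sum_{k\ge\ell}(\tilde b_k-\tilde b_{k+1})\Big(\mathbb E_Q(X-x_k)^2+\mathbb E_Q(x_k-y_k)^2\Big). \tag{7}$$
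The weights are nonnegative, and $\tilde b_\ell-\tilde b_{\ell+1}\ge1/4$.

**Step 4 (optimal quotes and pulls).** Suppose that $H$ is at the end of block $\ell$ and $|y_\ell-x(H)|>\omega/8$. She can keep her pulls up to $t_1$ unchanged, quote honestly, and obey. By (7), this gains $\Omega(R\omega)$. So optimal quotes preserve the inductive assumption.

Now suppose that $H$ is inside block $\ell$ and a continuation plays safe in the current round. Modify it as follows. She pulls now, makes the same later pulls up to $t_1$ as if she had not seen this reward, quotes honestly using all her rewards, and obeys.

The extra pull changes her value by $\int\theta L_Hd\mu\ge-2U$. Let $x_k'$ be the new conditional expectations. No term $\mathbb E_Q(X-x_k)^2$ increases, and the term with $k=\ell$ decreases by $\mathbb E_Q(x'_\ell-x_\ell)^2$. With constant probability the extra reward lies in $[1,2]$, so this decrease is $\Omega(d^2)$ by (6). By (7), she gains $\Omega(Rd^2/\omega)=\Omega(\lambda^2d)$. Since $d\ge U$, playing safe is not optimal. ∎

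### A.5 Scouts

**The corruption rule.** Let $\pi_z(d\theta)=\mathbb P_\theta(\text{the other lab's verdict is }z)\pi(d\theta)$, restricted to $I_z$. To send a message *on* the measure $\sum_zc_z\pi_z$ means to send it with probability $c_z$ when the verdict is $z$.

The verdict $0$ and the positive verdicts below $8h_*$ satisfy $\theta\le12h_*$. Their total $\int\theta_+$ is therefore at most $100\Delta$, in both the short and the long case. By (1), and because there are $o(\lambda)$ verdicts, some verdict $h_+\ge8h_*$ has $\int\theta\,d\pi_{h_+}\ge2\lambda^3\Delta$. Let $\nu_+$ be the multiple of $\pi_{h_+}$ with $\int\theta\,d\nu_+=\lambda\Delta$. We call the part $2\lambda^2\nu_+$ of $\pi_{h_+}$ *hidden*.

Put $R_1=\lambda R$. For a verdict $z\le0$, let $w_z=\max\{h_+,|z|\}$ and $n_z=\min\{T,w_z^{-2}\}$. Then $w_z\le u/2$, and
$$\operatorname{supp}\pi_z\subset[-3w_z,\ h_+/2-w_z/4],\qquad \operatorname{supp}\nu_+\subset[h_+/2,\ 3w_z]. \tag{8}$$
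Call $z$ *cheap* if $n_z\int\theta_-d\pi_z\le R_1$, and *costly* otherwise. If there are costly verdicts, fix one with the largest $w_z$ and write $w=w_z$. Let $\nu_-$ be the multiple of this $\pi_z$ with $n_z\int\theta_-d\nu_-=R_1$.

For a single-agent policy $\rho$ over $T'$ rounds, let $\mathrm{reg}_\rho(\theta)\ge0$ be its regret given $\theta$. Define
$$\mathcal R(\nu)=\min_\rho\int\mathrm{reg}_\rho\,d\nu,\qquad \varphi(a)=\mathcal R(a\nu_++\nu_-).$$
Fix an optimal policy for each $a$. Let $\chi(a)$ be the fraction of its regret that comes from $a\nu_+$.

**Lemma 4.** *There are $a_1<1<a_2$, bounded away from $0$ and $\infty$ by absolute constants, such that $\chi(a_1)\ge0.99$, $\chi(a_2)\le0.01$, and $\varphi(a_1)=\Omega(R_1)$.*

*Proof.* We first bound $\varphi$. The positive part of $\nu_-$ contributes at most $100R=o(R_1)$ to any regret. Never pulling gives $\varphi(a)\le(a+o(1))R_1$. For $a\ge1$, apply Lemma 7(b) with $x=h_+/2-w/8$ and $\eta=w/8$. By (8), this gives $\varphi(a)=O(R_1\log2a)$.

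Next we show $\varphi(1)=\Omega(R_1)$. For any policy, let $E$ be the event that it makes at least $n=\lceil n_z/100\rceil$ pulls. By (2), $|\mathbb P_\theta(E)-\mathbb P_0(E)|\le1/4$ for $|\theta|\le3w$. If $\mathbb P_0(E)\ge1/2$, the regret on $\nu_-$ is at least $\frac n4\int\theta_-d\nu_-=\Omega(R_1)$. Otherwise the regret on $\nu_+$ is at least $\frac14(T'-n)\lambda\Delta=\Omega(R_1)$.

Using the optimal policy for $a$ at $2a$ and at $a/2$ gives
$$\varphi(2a)\le(1+\chi(a))\varphi(a),\qquad \varphi(a/2)\le(1-\chi(a)/2)\varphi(a).$$
If $\chi(2^{-k})<0.99$ for all $1\le k\le k_0$, then $\varphi(1)\le(0.995^{k_0}+o(1))R_1$. If $\chi(2^k)>0.01$ for all $1\le k\le k_0$, then $\varphi(1)=O(k_0\,0.995^{k_0}R_1)$. Both are impossible for a large constant $k_0$. Finally, $\varphi(a_1)\ge a_1\varphi(1)$. ∎

Since $\varphi$ is nondecreasing, some $p\in[0,1]$ satisfies
$$p\,\varphi(a_2)+(1-p)\varphi(0)=\varphi(a_1)=:R_2 .$$

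After round $t_0$, the scout chooses bet 1 or bet 2. She then receives GO if the other lab already has a positive verdict that is not hidden. If the measure of this event has $\int\theta<\Delta$, GO is never sent. If she does not receive GO, she receives one of the following messages after round $t_1$.

- TEST, on $\nu_{\rm test}=\pi_{\rm FAR}+\sum_{z\text{ cheap}}\pi_z+\lambda^2\nu_+$.
- A *bet message*, on $\nu_-$ together with the other half $\lambda^2\nu_+$ of the hidden part. Under bet 1, she gets MIX on $a_1\nu_++\nu_-$. Under bet 2, she gets MIX on $p(a_2\nu_++\nu_-)$ and LOW on $(1-p)\nu_-$. Under either bet she gets HIGH on what remains of $\lambda^2\nu_+$. If no verdict is costly, the only bet message is HIGH.
- The verdict itself, in all other cases.

Only the bet messages depend on her bet. Under either bet, their values of $\mathcal R$ sum to $R_2$.

For bet $k$, let $Q_k$ be the sum of the measures $\mathrm{reg}_\rho\,d\nu/R_2$ over its messages, where $\nu$ is the measure of a message and $\rho$ is its optimal policy. Then $Q_1$ and $Q_2$ are probability measures on $[-3w,3w]$. Lemma 4 and (8) give
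$$\int\theta\,dQ_1-\int\theta\,dQ_2\ge w/8. \tag{9}$$

**Lemma 5.** *If a scout has pulled in each of the first $n<j$ rounds and her history $H$ is regular, then pulling in round $n+1$ is optimal.*

*Proof.* By (3), $L_H=1+o(1)$ for $|\theta|\le2u$. Take a deterministic optimal continuation that plays safe in round $n+1$.

**Step 1 (delay does not help).** Suppose that, in the absence of GO, it pulls in some round up to $t_1$. She can instead make the first such pull now and store the reward. If that round is at most $t_0$, her value is unchanged. Otherwise, the only change is one extra pull when GO is sent. This is worth at least $\Delta/2$, unless GO is never sent. In each case pulling now is optimal.

It remains to rule out a continuation that makes no pull up to $t_1$ without GO. We construct a strictly better one.

**Step 2 (after TEST she would explore).** Let $\rho$ be a deterministic optimal policy for $L_H\nu_{\rm test}$. We bound its regret by that of $\mathrm{Test}(h_+/2)$, using Lemma 7(a).

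- On $\theta\ge h_+/2$, the regret is negligible.
- On $\theta<-u/2$, it is $O(\lambda/u)$, because $\int L_Hd\pi\le10$.
- On each cheap verdict, it is $O(\lambda R_1)$, by (8).

Hence $\mathcal R(L_H\nu_{\rm test})=o(\lambda^2R_1)$.

It follows that $\rho$ makes at least $j'$ pulls with $\mathbb P_0$-probability at least $0.9$. Otherwise, by (2), it would fall short with probability at least $0.05$ throughout the support of $\nu_+$. Its regret would then be $\Omega(T'\lambda^3\Delta)=\Omega(\lambda^2R_1)$.

**Step 3 (testing early).** In the new continuation, she immediately performs the pulls that $\rho$ would make, up to a maximum of $j'$. There is at least one, and they finish by round $t_0$. Let $\Sigma$ be their total reward. She chooses bet 2 if $\Sigma>0$ and bet 1 otherwise. Afterwards she acts as follows.

- After TEST, she resumes $\rho$.
- After a bet message, she uses that message's policy from the definition of $Q_k$, with fresh pulls.
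- After any other message, she follows the old continuation and ignores the new rewards.

On TEST, her total number of pulls has the same law as under $\rho$, so she loses nothing. Outside TEST, the early pulls are additional. They gain at least $\lambda^3\Delta/2$ on the second half of the hidden part. They lose only on costly verdicts, where $\theta\ge-3w$, so they lose at most $6wj'$. If no verdict is costly, we are done.

**Step 4 (the bet covers the loss).** On $[-3w,3w]$ we have $|L_H-1|\le\varepsilon$, where $\varepsilon=O(w\sqrt{j\log T})=o(w\sqrt{j'})$. So the old continuation has regret at least $(1-\varepsilon)R_2$ on the bet messages in the last $T'$ rounds.

Let $\psi(\theta)=\mathbb P_\theta(\Sigma>0)$. Differentiating the likelihood ratio of the stopped sequence and using Wald's identities gives $|\psi''|\le2j'$. By Step 2, it also gives
$$\psi'(0)=\mathbb E_0[\Sigma_+]\ge\tfrac12\sqrt{j'}\big(\mathbb P(\mathcal N(0,1)>\tfrac12)-0.1\big)\ge0.1\sqrt{j'}.$$
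By (9), the corresponding regret of the new continuation is at most
$$(1+\varepsilon)R_2\Big(\int(1-\psi)\,dQ_1+\int\psi\,dQ_2\Big)\le(1+\varepsilon)R_2\Big(1-\frac{w\sqrt{j'}}{80}+O(w^2j')\Big).$$
Since $w\sqrt{j'}=o(1)$, she gains $\Omega(R_1w\sqrt{j'})$. This exceeds $6wj'$, because $R_1\asymp\lambda^5r$ and $\sqrt{j'}\asymp\sqrt\lambda\,r$. ∎

### A.6 Algorithm 1 is individually rational and has small regret

Ignoring the mediator is an available strategy, so (i) implies (ii).

For (iii), it suffices to give each agent one strategy with small regret. Call GO, PULL and positive verdicts *good news*. Let her run $\mathrm{Test}(u/2)$ from round 1, and also pull in every round after good news. She always quotes $1$ and chooses any bet. We apply Lemmas 1 and 7.

For $\theta\ge u/2$, her regret is negligible. For $\theta<0$, the test costs $O(\lambda/u)$. False good news is negligible except for a trader's corrupted advice, which costs at most $T\beta U\le2R$.

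For $0<\theta<u/2$, the first $t_0$ rounds cost at most $ut_0=O(r)$. Waiting for an open lab costs $o(R)$ by (4). She can otherwise miss good news in only four ways, whose values of $\int\theta_+$ are bounded as follows:

- a verdict of $0$, at most $100\Delta$;
- corrupted advice, at most $2\Delta$;
- a suppressed GO, at most $\Delta$;
- the hidden part, $2\lambda^3\Delta$.

Her total regret is therefore $O(\lambda^3R)=O(\lambda^7r)$. Together with §A.1, this proves Theorem 1. ∎

## B Proof of Theorem 2

If $\theta$ is uniform on $\{-1,1\}$, the first round alone has regret $1/2$. It therefore suffices to prove a bound of $\Omega(\sqrt Tm^{-3/8})$ when $m\le T^{4/3}$. In this appendix, let $\Delta=\epsilon\,T^{-1/2}m^{-3/8}$ for a small constant $\epsilon$. Let $\theta=\Delta$ with probability $1/5$, and $\theta=-\Delta$ otherwise. Fix a mechanism and a Nash equilibrium.

Hand out rewards from one common tape $\xi_1,\xi_2,\dots$, in order of round and then of agent. Let $W_n=\xi_1+\dots+\xi_n$ and $N_t=\sum_in_{i,t}$. Let $\mathcal F_t$ be generated by $\xi_1,\dots,\xi_{N_t}$ and all internal randomness of the agents and the mediator. Actions in round $t+1$ are $\mathcal F_t$-measurable. Given $\mathcal F_t$, the odds of $\theta=\Delta$ are $\frac14e^{2\Delta W_{N_t}}$. Define
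$$\zeta=\frac{\log2}{2\Delta},\qquad \Phi_t=\Big\{\max_{n\le N_t}W_n\ge\zeta\Big\},\qquad x_t=\mathbb P(\Phi_t),\qquad X_t=\sum_{s<t}x_s .$$
Outside $\Phi_t$, the posterior mean is at most $-\Delta/3$. So for every $A\in\mathcal F_t$,
$$\mathbb E[\theta\mathbf 1_A]\le-\tfrac\Delta3\mathbb P(A)+\tfrac{4\Delta}3x_t. \tag{10}$$

**Step 1 (fabrication limits exploration).** Fix $i$, $t$ and an integer $k\ge0$. Let $Y=(n_{i,t}-k)_+$ and $G_k=\mathbb EY$. Let $A=\{Y\ge1\}$, so that $\mathbb P(A)=G_k-G_{k+1}$.

Consider the following deviation. Agent $i$ simulates her equilibrium strategy. In rounds up to $t$, whenever it prescribes a pull beyond her $k$-th, she plays safe and feeds it an independent $\mathcal N(0,1)$ value.

Let $\mathbb P'$ be the resulting law of $\theta$, the internal randomness and the simulated transcript. Let $f=\theta(n_{i,T}-Y)$, computed from that transcript, so $|f|\le\Delta T$. Her expected reward is $\mathbb E[\theta Y]+\mathbb Ef$ in equilibrium and $\mathbb E'f$ under the deviation.

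The two laws agree outside $A$, and the chain rule gives $\mathrm{KL}(\mathbb P\|\mathbb P')=\Delta^2G_k/2$. Applying Pinsker's inequality conditionally on $A$ bounds their total variation distance by $\frac\Delta2\sqrt{\mathbb P(A)G_k}$. Summing (10) over the rounds that contribute to $Y$, and using the equilibrium condition, we get
$$\tfrac\Delta3G_k-\tfrac{4\Delta}3X_t\le-\mathbb E[\theta Y]\le\mathbb Ef-\mathbb E'f\le\Delta^2T\sqrt{\mathbb P(A)G_k}.$$

Put $J=36\Delta^2T^2$. If $G_k>8X_t$, this implies $G_k\le J\,\mathbb P(A)$. In that case $G_k\le J$ and $G_{k+1}\le e^{-1/J}G_k$. Since $G_k$ is nonincreasing in $k$, induction gives
$$\mathbb E(n_{i,t}-k)_+\le8X_t+Je^{-k/J}. \tag{11}$$

**Step 2 (good news grows slowly).** Take $k=\lceil36T/\sqrt m\rceil$ and $n_0=mk$. Then
$$k/J\ge m^{1/4}/\epsilon^2,\qquad \Delta^2n_0\le37\epsilon^2m^{-1/4},\qquad m\Delta^2J=36\epsilon^4m^{-1/2}.$$
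For small $\epsilon$ we have $\Delta n_0\le\zeta/4$. So $\Phi_t$ implies at least one of the following events.

- The centered walk $W_n-n\theta$ reaches $\zeta/4$ within $n_0$ steps. By the Gaussian maximal inequality, this has probability at most $e^{-\zeta^2/(32n_0)}$.
- We have $\Delta(N_t-n_0)_+\ge\zeta/4$. By Markov's inequality, this has probability at most $(4\Delta/\zeta)\,\mathbb E(N_t-n_0)_+$.
- The process $\sum_{n_0<l\le n}(\xi_l-\theta)\mathbf 1\{l\le N_t\}$ reaches $\zeta/4$. This process is a martingale, since $\{l\le N_t\}$ is decided before $\xi_l$ is read. By Kolmogorov's inequality, the probability is at most $(16/\zeta^2)\,\mathbb E(N_t-n_0)_+$.

Now $(N_t-n_0)_+\le\sum_i(n_{i,t}-k)_+$. By (11), there are absolute constants $C,c'>0$ such that
$$x_t\le Ce^{-c'm^{1/4}/\epsilon^2}+Cm\Delta^2\sum_{s<t}x_s .$$
Induction on $t$, together with $m\Delta^2T=\epsilon^2m^{1/4}$, gives
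$$x_T\le C\exp\big((C\epsilon^2-c'/\epsilon^2)\,m^{1/4}\big)\le\tfrac1{10}$$
for a sufficiently small absolute constant $\epsilon$.

**Step 3 (regret).** Outside $\Phi_t$ the posterior mean is negative. Each agent's expected total reward is therefore at most $\Delta Tx_T\le\Delta T/10$. Since $\mathbb E[T\theta_+]=\Delta T/5$, her regret is at least $\Delta T/10=\epsilon\sqrt Tm^{-3/8}/10$. ∎

## C Useful Results

**Lemma 6 (Pooling).** *Fix $\theta$. Pool $k$ agents who perform their duties and who were selected independently of their tapes. There are $N$ i.i.d. $\mathcal N(\theta,1)$ variables that determine whether pooling succeeds, and whose average is the estimate when it does. In particular, whp any estimate is within $\sqrt{\lambda/N}$ of $\theta$. If each tape is regular up to the quota with probability at least $1/2$, then pooling fails with probability at most $e^{-k/8}$.*

*Proof.* Pad the concatenation with fresh samples. The tape from which its next entry is read is determined by the earlier entries, and that entry has not been read before. The padded sequence is therefore i.i.d., and its first $N$ entries determine whether padding was needed. The accuracy claim is a Gaussian tail bound. By Hoeffding's inequality, at least $k/4$ agents reach the quota except with probability $e^{-k/8}$. ∎

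**Lemma 7 (Sequential tests).** *Let $S_k$ be the sum of the first $k$ rewards.*

*(a) If $\theta\ge x$, then whp $\mathrm{Test}(x)$ does not stop within $T$ pulls. If $\theta<x$, then whp it stops within $\lceil4\lambda/(x-\theta)^2\rceil$ pulls.*

*(b) Let $a\ge1$ and $0<\eta\le1$. Pull until $S_k-kx\le-\log(2a)/(2\eta)$. If $\theta\ge x+\eta$, this policy stops with probability at most $1/(2a)$. If $\theta\le x-\eta$, it makes $O(\log(2a)/\eta^2)$ pulls in expectation.*

*Proof.* Whp $|S_k-k\theta|<\sqrt{\lambda k}$ for all $k\le T$, and the same holds at any one further value of $k$. This gives (a).

For (b), if $\theta\ge x+\eta$ then $e^{-2\eta(S_k-kx)}$ is a nonnegative supermartingale, and Ville's inequality applies. If $\theta\le x-\eta$ and $k\ge\log(2a)/\eta^2$, then continuing past $k$ requires $S_k-k\theta\ge k\eta/2$. This has probability at most $e^{-k\eta^2/8}$, and summing over $k$ completes the proof. ∎
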